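\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Uc}{\mathcal U}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\centerline{\large\bf Sharp Finiteness Principles for the Teichm\"uller metric}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
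\end{center}

\begin{abstract}
Let $h$ be a quasisymmetric homeomorphism of the circle, let $K$ be the least
dilatation of its quasiconformal extensions to the disk, and let $K_N$ be the
supremum of the corresponding quantities for the restrictions of $h$ to
$N$-point sets. We prove that $K-K_N\le CK^2(K-1)/\log^2N$ with an absolute
constant $C$, and that the order $1/\log^2N$ is attained for every $K>1$.

We derive this from a Finiteness Principle for vector fields on an
\emph{arbitrary} subset of the Riemann sphere: the Teichm\"uller norm of a
field exceeds the supremum of the norms of its $N$-point restrictions by a
factor of at most $1+C/\log^2N$. This order is also sharp.
\end{abstract}

\section{Introduction.}

\subsection{The polygon problem.}

Let $\HH$ be the upper half-plane and $\Rh$ its boundary in the Riemann sphere
$\Ch$. Let $h:\Rh\to\Rh$ be quasisymmetric, that is, the boundary map of a
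quasiconformal self-map of $\HH$. For $S\subset\Rh$, denote by $K(h;S)$ the
least maximal dilatation of a quasiconformal self-map of $\HH$ which agrees
with $h$ on $S$. Put
$$
K(h)=K(h;\Rh),\qquad K_N(h)=\sup\{K(h;S):\ \#S\le N\}.
$$
The half-plane with $N$ marked boundary points is called an \emph{$N$-gon}.
Thus $K_N(h)$ is the part of the extremal dilatation $K(h)$ which can be
detected on $N$-gons. For instance, $K_4(h)$ is the supremum of the factors by
which $h$ changes the moduli of quadrilaterals.

Beurling and Ahlfors \cite{BA} bounded $K(h)$ by a function of $K_4(h)$, and a
normal family argument shows that $K_N(h)\to K(h)$ for each fixed $h$. An old
question asked whether $K_N(h)=K(h)$ for some fixed $N$. Anderson and Hinkkanen
\cite{AH} showed that this fails for quadrilaterals. Strebel \cite{Str}
described the cases of equality for $N$-gons in the absence of essential
boundary points, and Krushkal \cite{Kr} gave counterexamples for pentagons.
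These results exhibit a gap between $K_N(h)$ and $K(h)$, but do not say how
large it can be.

\begin{problem}\label{PR}
Given $K>1$ and $\ve>0$, is there an $N$, independent of $h$, such that
$K_N(h)\le K$ implies $K(h)\le K+\ve$? If so, how large must $N$ be?
\end{problem}

There is a parallel question in the Whitney extension problem. By the
Finiteness Principle of Brudnyi, Shvartsman and Fefferman (see
\cite{Sh87,F}), the least $C^m$-norm of an extension of a function on a finite
set is determined, up to a constant factor, by its restrictions to sets of
bounded cardinality. Fefferman and Klartag \cite{FK} showed that in general
this factor \emph{cannot} be brought close to $1$ by increasing the
cardinality. We show that for quasiconformal mappings it can, and we find the
exact rate.

\begin{theorem}\label{T-POL}
There are absolute constants $C,c>0$ with the following properties.

(i) If $h$ is quasisymmetric and $K=K(h)$, then
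$$
K-K_N(h)\le C\,\frac{K^2(K-1)}{\log^2N}\qquad\text{for all }N\ge4.
$$

(ii) For every $K>1$ there is a quasisymmetric $h$ with $K(h)=K$ and
$$
K-K_N(h)\ge c\,\frac{K-1}{\log^2N}\qquad\text{for all }N\ge4.
$$
\end{theorem}

This solves Problem \ref{PR}: \emph{such an $N$ exists, and the logarithm of
the least one is comparable to $\ve^{-1/2}$ as $\ve\to0$}, with constants
depending only on $K$. Indeed, if $K_N(h)\le K$, then \cite{BA} bounds $K(h)$
in terms of $K$, and (i) applies. For the converse, use (ii) with $K+2\ve$ in
place of $K$. We know of no earlier estimate of $K(h)-K_N(h)$ which tends to
zero uniformly in $h$. We do not determine the best dependence on large $K$.

\subsection{Vector fields on arbitrary sets and the Finiteness Principle.}

Theorem \ref{T-POL} comes from a linear statement which holds for all subsets
of the sphere. Let $\Vc$ be the space of continuous vector fields
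$V(z)\,\partial/\partial z$ on $\Ch$ whose distributional derivative $\db V$
belongs to $L^\infty(\C)$. The seminorm $\|\db V\|_\infty$ is M\"obius
invariant, and it vanishes precisely on the quadratic polynomials.

\begin{definition}
The \emph{Teichm\"uller norm} of a vector field $v$ on a set $E\subset\Ch$ is
$$
\|v\|_E=\inf\{\|\db V\|_\infty:\ V\in\Vc,\ V=v\text{ on }E\},
$$
where $\inf\emptyset=+\infty$. We also put
$$
\|v\|_{E,N}=\sup\{\|v\|_S:\ S\subset E,\ \#S\le N\}.
$$
\end{definition}

If $E$ is finite, $v$ represents a tangent vector to the Teichm\"uller space of
$\Ch\setminus E$, and $\|v\|_E$ is its length. Passing to $S$ means forgetting
punctures. The quantity $\|v\|_{E,4}$ is, up to normalization, the cross-ratio
norm studied by Earle, Gardiner and Lakic \cite{EGL}.

\begin{theorem}\label{T-VF}
There are absolute constants $C,c>0$ with the following properties.

(i) For every $E\subset\Ch$, every vector field $v$ on $E$ and every $N\ge4$,
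$$
\|v\|_E\le\Big(1+\frac{C}{\log^2N}\Big)\|v\|_{E,N}.
$$

(ii) There is a vector field $v$ on $\Rh$ such that $\|v\|_{\Rh}=1$ and
$\|v\|_{\Rh,N}\le1-c/\log^2N$ for all $N\ge4$.
\end{theorem}

\begin{remark}
By the duality \eqref{DUAL} below and the bipolar theorem, (i) has the
following consequence. Every quadratic differential $\phi$ on $\Ch$ with
finitely many poles, all simple, is a finite sum of differentials $\psi_j$,
each having at most $N$ poles, chosen among those of $\phi$, with
$\sum\int|\psi_j|\le(1+C/\log^2N)\int|\phi|$.
\end{remark}

There is also a version for the Teichm\"uller distance. Let $F$ be a
quasiconformal self-map of $\Ch$. For finite $S$, let $K_S(F)$ be the least
maximal dilatation in the isotopy class of $F$ relative to $S$. For arbitrary
$E$, let $K_E(F)$ be the supremum of $K_S(F)$ over finite $S\subset E$.

\begin{theorem}\label{T-DIST}
Let $E\subset\Ch$, $K=K_E(F)$ and $N\ge4$. Then, with an absolute constant $C$,
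$$
\sup\{K_S(F):\ S\subset E,\ \#S\le N\}\ \ge\ K-C\,\frac{K^2(K-1)}{\log^2N}.
$$
\end{theorem}

The proof of Theorem \ref{T-VF}(i) has two parts. In Section 3 we show that
$\|v\|_E\le C\|v\|_{E,4}$, which covers bounded $N$. There we use Shvartsman's
reduction of a trace problem to a Lipschitz selection problem on the graph of
two-point sets \cite{Sh87,Sh24}. For the circle this inequality is classical.
For general sets it is close to the constructions of Sullivan and Thurston
\cite{ST} and to \cite{EGL}, and we claim no priority for it.

The main part is Section 4. We show that $n$ points can be replaced by
$n^{9/10}$ of them with a relative loss of $C/\log^2n$, and then iterate. The
square comes from a weighted $\db$-inequality, combined with a partition of
unity adapted to it.

Section 5 contains the example required in Theorem \ref{T-VF}(ii). In
Section 6 we deduce Theorems \ref{T-DIST} and \ref{T-POL}.

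\section{Notation and preliminaries.}

\subsection{Notation and conventions.}

The letters $C,c,C_1,\dots$ stand for positive absolute constants, unless a
dependence is indicated, and $a\approx b$ means $ca\le b\le Ca$. The open
Euclidean disk with center $z$ and radius $r$ is $D(z,r)$. The operators
$\nabla$ and $\Delta=4\partial\db$ are Euclidean, and an integral with no
measure indicated is taken with respect to Lebesgue measure. A field $V$
vanishes at $\infty$ if $V(z)=o(|z|^2)$.

\subsection{Vector fields and quadratic differentials.}

We use two standard facts; see \cite{Ah,GL}. First, for $\mu\in L^\infty(\C)$
and distinct $a,b\in\C$, there is exactly one $V\in\Vc$ which satisfies
$\db V=\mu$ and vanishes at $a,b,\infty$. It is given by
\begin{equation}\label{POT}
V(z)=-\frac{(z-a)(z-b)}{\pi}\int_\C
\frac{\mu(\zeta)}{(\zeta-a)(\zeta-b)(\zeta-z)}\,,
\end{equation}
belongs to $W^{1,2}_{\rm loc}(\C)$, and satisfies
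\begin{equation}\label{LOG}
|V(z)|\le C\|\db V\|_\infty\,|z-a|
\Big(1+\Big|\log\frac{|z-a|}{|b-a|}\Big|\Big).
\end{equation}

Second, let $E$ be finite with $\#E\ge4$, and let $\Qc(E)$ be the space of
meromorphic quadratic differentials $\phi(z)dz^2$ on $\Ch$ whose poles are
simple and lie in $E$. For $V\in\Vc$ and $\phi\in\Qc(E)$, the integral
$\int\phi\,\db V$ depends only on $\phi$ and $V|_E$, and
\begin{equation}\label{DUAL}
\|V\|_E=\max\Big\{\re\int\phi\,\db V:\ \phi\in\Qc(E),\ \int|\phi|=1\Big\}.
\end{equation}
If $\#E\le3$, then $\|v\|_E=0$ for all $v$.

\begin{lemma}\label{L-FIN}
For any $E$, the norm $\|v\|_E$ is the supremum of $\|v\|_S$ over finite
$S\subset E$. If it is finite, the infimum defining it is attained.
\end{lemma}

\begin{proof}
We may assume that $\#E\ge4$ and that the supremum $\lambda$ is finite. After a
M\"obius transformation and subtraction of a quadratic polynomial, $E$ contains
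$0,1,\infty$ and $v$ vanishes there. For finite $S\subset E$ and $\ve>0$,
consider those $\mu$ with $\|\mu\|_\infty\le\lambda+\ve$ for which the field
\eqref{POT} with $a=0$, $b=1$ equals $v$ on $S$. These sets are weak-$*$
compact and have the finite intersection property. A common element gives an
extension of $v$ with $\|\db V\|_\infty\le\lambda$.
\end{proof}

\subsection{The hyperbolic metric and an averaging operator.}

Let $E$ be finite, with $\infty\in E$ and $n=\#E\ge4$. Put
$$
E'=E\setminus\{\infty\},\qquad X=\C\setminus E',\qquad d(z)=\dist(z,E').
$$
Let $\rho|dz|$ be the complete metric of curvature $-1$ on $X$, and let
$dA=\rho^2dxdy$. Then $\Delta\log\rho=\rho^2$ and $A(X)=2\pi(n-2)$. For
$U\subset X$, let $U^+$ be the set of points at hyperbolic distance less than
$1$ from $U$.

We write $\rho$ and $A$ also for the metric $2/(1-|z|^2)$ on the unit disk
$\DD$ and its area. The kernel
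$$
\kappa(z,\zeta)=\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-\bar\zeta z|^2}
$$
is symmetric and invariant under the automorphisms of $\DD$. Let $s>1$, and let
$\Phi\ge0$ be a bounded measurable function on $X$, not almost everywhere zero.
Lift $\Phi$ to the universal cover $\DD$ and put
$$
T_s\Phi(z)=\int_\DD\kappa(z,\zeta)^s\,\Phi(\zeta)\,dA(\zeta).
$$
By invariance, this function descends to $X$.

\begin{lemma}\label{L-T}
The function $T_s\Phi$ is smooth and positive on $X$, and

(a) $\int_XT_s\Phi\,dA=\frac{4\pi}{s-1}\int_X\Phi\,dA$;

(b) $|\nabla\log T_s\Phi|\le s\rho$;

(c) $\Delta T_s\Phi\le s(s-1)\rho^2\,T_s\Phi$;

(d) $\Delta\log T_s\Phi\ge-s\rho^2$.
\end{lemma}

\begin{proof}
We have $\int_\DD\kappa(z,0)^sdA(z)=4\pi/(s-1)$, and (a) follows by unfolding.
The other statements are conformally invariant, so we check them in $\DD$. There
$$
T_s\Phi(z)=(1-|z|^2)^s\int_\DD|1-\bar\zeta z|^{-2s}\,d\nu(\zeta),
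$$
where $d\nu=(1-|\zeta|^2)^s\Phi\,dA$ is a finite measure. The integral is
smooth and positive, and its logarithm is subharmonic. Since
$\Delta\log(1-|z|^2)=-\rho^2$, we obtain (d). Moving $\zeta$ to $0$, we see
that $|\nabla_z\log\kappa|\le\rho$ and $\Delta_z\log\kappa=-\rho^2$. Hence
$|\nabla_z\kappa^s|\le s\rho\kappa^s$ and
$\Delta_z\kappa^s\le(s^2-s)\rho^2\kappa^s$. Integration in $\zeta$ gives (b)
and (c).
\end{proof}

\section{Four-point sets and Lipschitz selections.}

\begin{proposition}\label{P-4}
For every $E\subset\Ch$ and every vector field $v$ on $E$ we have
$\|v\|_E\le C\|v\|_{E,4}$.
\end{proposition}

\begin{proof}
By Lemma \ref{L-FIN} and invariance, we may take $E$ as in Section 2.3 and
assume that $v$ vanishes at $\infty$. Let $\lambda=\|v\|_{E,4}$.

\smallskip
\emph{Step 1: Pairs with a common point.} For distinct $a,b\in E'$ put
$$
m(a,b)=\frac{v(a)-v(b)}{a-b}.
$$
Let $b'\in E'\setminus\{a\}$, and let $V$ be an extremal extension of $v$ from
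$\{a,b,b',\infty\}$. The field $V(z)-v(a)-m(a,b)(z-a)$ vanishes at
$a,b,\infty$. Applying \eqref{LOG} to it at $z=b'$, we get
\begin{equation}\label{ADJ}
|m(a,b')-m(a,b)|\le C\lambda\Big(1+\Big|\log\frac{|a-b'|}{|a-b|}\Big|\Big).
\end{equation}

\emph{Step 2: The selection.} On $\C\times(0,\infty)$ we use the metric (cf.\
\cite{Ib})
$$
\varrho\big((x,r),(x',r')\big)=\log\frac{(|x-x'|+\max\{r,r'\})^2}{rr'}.
$$
Put $p(a,b)=(a,|a-b|)$. We claim that any two pairs satisfy
\begin{equation}\label{ALL}
|m(a,b)-m(a',b')|\le C_1\lambda\big(1+\varrho(p(a,b),p(a',b'))\big).
\end{equation}
Choose $x\in\{a,b\}$ and $x'\in\{a',b'\}$ as far apart as possible, and let
$L=|a-a'|+\max\{|a-b|,|a'-b'|\}$. Then $L/3\le|x-x'|\le2L$. The pair $\{x,x'\}$
meets both given pairs, so two applications of \eqref{ADJ} prove \eqref{ALL}.

Define $M:\C\times(0,\infty)\to\C$ by McShane's formula
$$
\re M(p)=\min_{a\ne b}\big\{\re m(a,b)+C_1\lambda\,\varrho(p,p(a,b))\big\},
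$$
and the same formula for the imaginary part. Then, using \eqref{ALL},
\begin{equation}\label{SEL}
|M(p)-M(p')|\le2C_1\lambda\,\varrho(p,p'),\qquad
|M(p(a,b))-m(a,b)|\le2C_1\lambda.
\end{equation}

\emph{Step 3: Gluing.} Take a Whitney covering of $X$ by squares $Q$ of side
$\ell_Q\approx\dist(Q,E')$ and the associated smooth partition of unity
$\{\varphi_Q\}$; see \cite[Ch.~VI]{St}. Thus $|\nabla\varphi_Q|\le C/\ell_Q$,
and the support of $\varphi_Q$ meets only squares touching $Q$. There are at
most $C$ of these, and their sides are comparable to $\ell_Q$. Let $a_Q\in E'$
be a point nearest to the center of $Q$, and put
$$
P_Q(z)=v(a_Q)+M(a_Q,\ell_Q)(z-a_Q),\qquad V=\sum_Q\varphi_QP_Q.
$$
If $Q$ and $Q'$ touch, then $r=|a_Q-a_{Q'}|\le C\ell_Q$. By \eqref{SEL}, the
slopes of $P_Q$ and $P_{Q'}$ differ by at most $C\lambda$. Their values at
$a_{Q'}$ coincide if $r=0$, and otherwise differ by
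$$
r\,|m(a_Q,a_{Q'})-M(a_Q,\ell_Q)|
\le C\lambda r\big(1+|\log(\ell_Q/r)|\big)\le C\lambda\ell_Q.
$$
Hence $|P_{Q'}-P_Q|\le C\lambda\ell_Q$ on $Q$. On this square
$\db V=\sum_{Q'}(P_{Q'}-P_Q)\db\varphi_{Q'}$, so $|\db V|\le C\lambda$ on $X$.

Finally, $M(a,\ell)=O(1+|\log\ell|)$ for $a\in E'$. Therefore $V(z)\to v(a)$ as
$z\to a\in E'$, and $V(z)=O(|z|\log|z|)$ at infinity. Since $V$ is continuous,
the finite set $E'$ contributes nothing to the distribution $\db V$. Thus
$V\in\Vc$ and $V=v$ on $E$.
\end{proof}

\section{Reduction of the number of points.}

The goal of this section is the following statement.

\begin{proposition}\label{P-RED}
There are absolute constants $n_0$ and $C$ such that, whenever
$n_0\le\#E=n<\infty$ and $v$ is a vector field on $E$, some $S\subset E$
satisfies
$$
\#S\le n^{9/10},\qquad \|v\|_S\ge\Big(1-\frac{C}{\log^2n}\Big)\|v\|_E.
$$
\end{proposition}

We may assume that $\infty\in E$. We keep the notation of Section 2.3, take $n$
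large, and put
$$
t=1/\log n.
$$

\subsection{A weighted $\db$-inequality.}

Fix $\phi\in\Qc(E)$ with $\int|\phi|=1$. The function $|\phi|\rho^{-2}$ tends
to zero at the punctures, so it is bounded. We define
$$
\phi^*=\rho^2\,T_{3/2}(|\phi|\rho^{-2}),\qquad q=|\phi|+\phi^*/n.
$$

\begin{lemma}\label{L-MAJ}
We have $\phi^*\ge|\phi|$, $\int\phi^*=8\pi$ and $\Delta\log\phi^*\ge\rho^2/2$.
\end{lemma}

\begin{proof}
The last two statements follow from parts (a) and (d) of Lemma \ref{L-T} and
from $\Delta\log\rho^2=2\rho^2$. For the first, choose a covering $\DD\to X$
which sends $0$ to a given point, and let $\tilde\phi$ be the pull-back of the
differential $\phi$. At this point $|\phi|\rho^{-2}=|\tilde\phi(0)|/4$. On the
other hand, $|\tilde\phi|$ is subharmonic, so at the same point
$$
\phi^*\rho^{-2}=\int_\DD(1-|\zeta|^2)^{3/2}|\tilde\phi(\zeta)|
\ge\frac{2\pi}5|\tilde\phi(0)|.\qedhere
$$
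\end{proof}

Call $Y\in W^{1,2}_{\rm loc}(X)$ \emph{admissible} if $\rho Y$ and $\db Y$ are
bounded. The next proposition combines the identity behind H\"ormander's
$L^2$-estimate \cite{Ho} with the usual derivation of a Hardy inequality from a
positive supersolution \cite{Ag}.

\begin{proposition}\label{P-H}
Let $G>0$ be a smooth function on $X$ with $\Delta G\le2t\rho^2G$, and let
$g=\log G$. Then every admissible $Y$ satisfies $\int\phi\,\db Y=0$ and
\begin{equation}\label{HARDY}
\int_X|Y|^2|\nabla g|^2q\le C\int_X|\db Y|^2q.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The weight.} Put $q_0=(|\phi|^2+(\phi^*/n)^2)^{1/2}$ and
$w=q_0^{1-t}(\phi^*)^t$. These functions are smooth and positive. Since
$\phi^*/n\le q_0\le\sqrt2\,\phi^*$ and $n^t=e$, we have
$w\approx q_0\approx q$. A sum of functions with subharmonic logarithms has a
subharmonic logarithm. Hence $\Delta\log q_0\ge0$, and Lemma \ref{L-MAJ} gives
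\begin{equation}\label{CURV}
\partial\db\log w\ge t\rho^2/8.
\end{equation}

\emph{Step 2: Compact support.} Let $Y\in C_0^\infty(X)$, and put
$J=\int|\db Y|^2w$ and $\delta Y=\partial Y+Y\partial\log w$. We have
$\delta\db Y=\db\delta Y-Y\partial\db\log w$, so two integrations by parts give
\begin{equation}\label{BOCH}
J=\int|\delta Y|^2w+\int|Y|^2w\,\partial\db\log w.
\end{equation}
The function $u=|Y|\sqrt w$ is Lipschitz, and
$\partial(u^2)=w\,(\overline Y\,\delta Y+Y\,\overline{\db Y})$. Since
$|\partial(u^2)|=u|\nabla u|$, we have
$|\nabla u|\le\sqrt w\,(|\delta Y|+|\db Y|)$ almost everywhere. By \eqref{CURV}
and \eqref{BOCH},
\begin{equation}\label{UEST}
\int|\nabla u|^2\le4J,\qquad t\int u^2\rho^2\le8J.
\end{equation}
The hypothesis on $G$ reads $|\nabla g|^2\le2t\rho^2-\Delta g$. Multiply it by
$u^2$ and integrate by parts:
$$
\int u^2|\nabla g|^2\le2t\int u^2\rho^2+2\int u\,\nabla u\cdot\nabla g.
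$$
The last term is at most $\frac12\int u^2|\nabla g|^2+2\int|\nabla u|^2$. By
\eqref{UEST}, $\int u^2|\nabla g|^2\le48J$. As $w\approx q$, this is
\eqref{HARDY}. By approximation it holds for all compactly supported
$Y\in W^{1,2}(X)$. Such $Y$ also satisfy $\int\phi\,\db Y=0$, because $\phi$ is
holomorphic in $X$.

\smallskip
\emph{Step 3: The general case.} Since $X$ is complete, there are compactly
supported Lipschitz functions $0\le\chi_j\le1$ with $\chi_j\to1$ and
$|\nabla\chi_j|\le\rho/j$. If $Y$ is admissible, then $\db(\chi_jY)\to\db Y$
boundedly almost everywhere. Since $q$ is integrable, both assertions pass to
the limit, by dominated convergence and Fatou's lemma.
\end{proof}

\subsection{Separating circles and a partition of unity.}

The following lemma is a continuous form of the planar separator theorem
\cite{LT}. The use of circles comes from \cite{MTTV}, and the use of a smallest
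heavy disk from \cite{HP}.

\begin{lemma}\label{L-SEP}
There is a nonempty finite union of circles $Z\subset X$ such that $Z^+$ and
every component of $X\setminus Z$ have hyperbolic area at most $Cn^{3/4}$.
\end{lemma}

\begin{proof}
Regard $A$ as an absolutely continuous measure on $\C$, and put $H_0=\C$.
Suppose that $H_j$ has been defined and $A(H_j)>n^{3/4}$; for large $n$ this
holds when $j=0$. Call a disk $D$ heavy if $A(H_j\cap D)\ge n^{3/4}$. The
infimum $r_*$ of the radii of heavy disks is positive and finite. Choose a
heavy disk $D(x,r)$ with $r<2r_*$. The disk $D(x,2r)$ is covered by $C$ disks
of radius $r/2$, none of which is heavy. Hence
$A(H_j\cap D(x,2r))\le Cn^{3/4}$.

Let $l(s)$ be the hyperbolic length of $\partial D(x,s)$. By the
Cauchy--Schwarz inequality,
$$
\int_r^{2r}\frac{l(s)^2}{2\pi s}\,ds\le A(X)\le2\pi n.
$$
So for some $s\in(r,2r)$ this circle lies in $X$ and $l(s)\le C\sqrt n$. Put
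$H_{j+1}=H_j\setminus D(x,s)$.

After at most $2\pi n^{1/4}$ steps we reach a set $H_j$ of area at most
$n^{3/4}$. Let $Z$ be the union of the chosen circles. A component of
$X\setminus Z$ lies either in this last set or in one of the sets
$H_i\setminus H_{i+1}$, so its area is at most $Cn^{3/4}$. The set $Z$ is
covered by $Cn^{3/4}$ hyperbolic balls of radius $1$. The concentric balls of
radius $2$ cover $Z^+$, and each has area at most $C$.
\end{proof}

Let $G=T_{1+t}\mathbf 1_{Z^+}$ and $g=\log G$. By Lemma \ref{L-T}, $G$
satisfies the hypothesis of Proposition \ref{P-H}, and
\begin{equation}\label{GPR}
|\nabla g|\le2\rho,\qquad \int_XG\,dA\le Cn^{3/4}\log n.
\end{equation}
Moreover, $g>0$ on $Z$. Indeed, at a point of $Z$ the function $G$ is at least
the integral of $\kappa(0,\cdot)^2\,dA$ over the hyperbolic unit ball about $0$
in $\DD$, which equals $4\pi\tanh^2(1/2)>1$.

\begin{lemma}\label{L-PU}
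There are a countable family $\Uc$ of connected open sets, covering each point
of $X$ at most twice, and smooth functions $\eta_U:X\to[0,1]$, $U\in\Uc$, such
that

(a) $\eta_U$ is supported in $U$, and $\sum_U\eta_U^2=1$;

(b) $|\nabla\eta_U|\le Ct|\nabla g|$;

(c) $A(U^+)\le Cn^{17/20}\log n$.
\end{lemma}

\begin{proof}
Let $\Lambda=\frac1{10}\log n$. Choose smooth functions
$\Theta_1,\Theta_2:\mathbb R\to[0,1]$ with $\Theta_1^2+\Theta_2^2=1$ and
$|\Theta_i'|\le Ct$, supported in $(-\Lambda,\infty)$ and $(-\infty,-2)$
respectively. Let $\Uc$ consist of the components $U$ of $\{g>-\Lambda\}$, with
$\eta_U=\Theta_1(g)\mathbf 1_U$, and the components $U$ of $\{g<-2\}$, with
$\eta_U=\Theta_2(g)\mathbf 1_U$. Then (a) and (b) hold.

By \eqref{GPR}, for a set of the first kind $U^+\subset\{g>-\Lambda-2\}$, and
so
$$
A(U^+)\le e^{\Lambda+2}\int_XG\,dA\le Cn^{17/20}\log n.
$$
For a set of the second kind, $U^+$ is connected and lies in $\{g<0\}$. It is
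therefore contained in a component of $X\setminus Z$, and
$A(U^+)\le Cn^{3/4}$.
\end{proof}

\subsection{The choice of test sets.}

We now attach a small subset of $E$ to each $U\in\Uc$. The comparisons of
hyperbolic metrics in the proof are those of Beardon and Pommerenke \cite{BP}.

\begin{lemma}\label{L-TEST}
For every connected $U\subset X$ there is $S\subset E$ with
$\#S\le C(1+A(U^+))$ such that every $W\in\Vc$ vanishing on $S$ satisfies
\begin{equation}\label{WB}
\rho|W|\le C\|\db W\|_\infty
\end{equation}
on $U$.
\end{lemma}

\begin{proof}
\emph{Step 1: Regions served by four points.} For $\zeta\in X$ and $a\in E'$
put
$$
\beta(\zeta,a)=\min_{b\in E'\setminus\{a\}}
\Big|\log\frac{|\zeta-a|}{|b-a|}\Big|.
$$
The domain $X$ contains the disk $D(\zeta,d(\zeta))$ and, if
$\beta=\beta(\zeta,a)>0$, the annulus
$\{z:e^{-\beta}<|z-a|/|\zeta-a|<e^\beta\}$. Hence $\rho(\zeta)\le2/d(\zeta)$
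and $\beta\rho(\zeta)|\zeta-a|\le\pi/2$. Consequently,
\begin{equation}\label{RUP}
\rho(\zeta)\,|\zeta-a|\,(1+\beta(\zeta,a))\le C
\qquad\text{if }|\zeta-a|\le3d(\zeta).
\end{equation}

Given $z\in X$, choose a nearest point $a\in E'$. Let $r\le d(z)<R$ be
consecutive elements of the set $\{|b-a|:b\in E\}$, which contains $0$ and
$\infty$. Write $r=|b-a|$ and $R=|b'-a|$ with $b,b'\in E$, and put
$$
S_z=\{a,b,b',\infty\},\qquad
\Omega_z=D(z,d(z)/2)\cup\{\zeta:\ 2r<|\zeta-a|<R/2\}.
$$
Every $\zeta\in\Omega_z$ satisfies $|\zeta-a|\le3d(\zeta)$. The minimum
defining $\beta(\zeta,a)$ is attained at $b$ or $b'$ if $\zeta$ lies in the
annulus, and is attained there up to an error of $2\log2$ if $\zeta$ lies in
the disk. By \eqref{LOG} and \eqref{RUP}, inequality \eqref{WB} holds on
$\Omega_z$ whenever $W$ vanishes on $S_z$. It remains to cover $U$ by
$C(1+A(U^+))$ sets $\Omega_z$.

\smallskip
\emph{Step 2: The thick points.} Let $U_0$ consist of the points $y\in U$ for
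which there are distinct $a,b\in E'$ with
$$
|y-a|\le2d(y),\qquad \tfrac1{16}\le|y-a|/|b-a|\le16.
$$
For such $y$ let $D_y=D(y,d(y)/10)$; this disk lies in $U^+$. The hyperbolic
density of $\C\setminus\{0,1\}$ is bounded below on bounded sets, and
$X\subset\C\setminus\{a,b\}$. Hence $\rho\ge c/|a-b|\ge c/(32d(y))$ on $D_y$,
and $A(D_y)$ is bounded below by a positive absolute constant.

Choose a maximal disjoint family $D_{z_1},\dots,D_{z_p}$ with $z_i\in U_0$.
Then $p\le CA(U^+)$. Since $d$ is $1$-Lipschitz, for each $y\in U_0$ there is
an $i$ with
\begin{equation}\label{NET}
|y-z_i|<\tfrac14\min\{d(y),d(z_i)\}.
\end{equation}
In particular, the sets $\Omega_{z_i}$ cover $U_0$.

\smallskip
\emph{Step 3: The remaining points.} Let $z\in U\setminus U_0$, and let
$a,r,R$ be as in Step 1. Then $z$ lies in
$$
B=\{\zeta:\ 16r<|\zeta-a|<R/16\};
$$
in particular, $256r<R$. If $U\subset B$, then $U\subset\Omega_z$ and we are
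done. Otherwise, being connected, $U$ contains a point $y\in\partial B$. Since
$y\in X$, either $|y-a|=16r>0$ or $|y-a|=R/16<\infty$, and in both cases
$y\in U_0$.

Take $z_i$ as in \eqref{NET}, and let $a_i,r_i,R_i$ be its data from Step 1.
We have $12r<|z_i-a|<5R/64$. It follows that $|a_i-a|\le r$ and
$2r<d(z_i)<R-r$. Every point of $E$ is at distance at most $2r$ or at least
$R-r$ from $a_i$, so $r_i\le2r$ and $R_i\ge R-r$. Therefore
$$
2r_i\le15r<|z-a_i|<R/16+r\le R_i/2,
$$
and $z\in\Omega_{z_i}$.
\end{proof}

\subsection{The final step of the proof of the Finiteness Principle.}

\begin{proof}[Proof of Proposition \ref{P-RED}]
We may assume that $\|v\|_E=1$. Let $V$ be an extremal extension of $v$, and
let $\phi$ attain the maximum in \eqref{DUAL}. Then $\db V=\mu:=|\phi|/\phi$
almost everywhere. We use Section 4.1 with this $\phi$. Let $\lambda\le1$ be
the maximum of $\|v\|_S$ over $S\subset E$ with $\#S\le n^{9/10}$.

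Fix $U\in\Uc$, and put $\eta=\eta_U$ and $I_U=\int_U\phi^*$. For large $n$, the
set $S$ provided by Lemma \ref{L-TEST} has at most $n^{9/10}$ points, by Lemma
\ref{L-PU}(c). Choose $V_U\in\Vc$ which equals $v$ on $S$ and satisfies
$\|\db V_U\|_\infty\le\lambda$, and put $W=V-V_U$. Then $|\db W|\le2$, and
$\rho|W|\le C$ on $U$. By Lemma \ref{L-PU}(b) and \eqref{GPR},
$|W\nabla\eta|\le Ct$. Hence $Y=\eta W$ and $\eta^2W$ are admissible.

Let $P=\int\eta^2|\db W|^2|\phi|$. Since $q=|\phi|+\phi^*/n\le2\phi^*$ and
$1/n\le t^2$, we have
\begin{equation}\label{DY}
\int|\db Y|^2q\le2P+Ct^2I_U.
\end{equation}

If $|\mu|=1$, then $2\re(\bar\mu(\mu-\nu))=1-|\nu|^2+|\mu-\nu|^2$ for all
$\nu\in\C$. Taking $\nu=\db V_U$ and multiplying by $|\phi|$, we obtain
$$
2\re(\phi\,\db W)\ge\big(1-\lambda^2+|\db W|^2\big)|\phi|.
$$
We integrate this against $\eta^2$ and use $\int\phi\,\db(\eta^2W)=0$. Then we
apply Lemma \ref{L-PU}(b), the Cauchy--Schwarz inequality, \eqref{HARDY} and
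\eqref{DY}:
\begin{align*}
(1-\lambda^2)\int\eta^2|\phi|+P
&\le2\int|Y|\,|\nabla\eta|\,|\phi|\le Ct\int_U|Y|\,|\nabla g|\,q\\
&\le Ct\,I_U^{1/2}\,(P+t^2I_U)^{1/2}\le P+Ct^2I_U.
\end{align*}
The finite quantity $P$ cancels. Summation over $U\in\Uc$ gives
$$
1-\lambda^2\le Ct^2\sum_UI_U\le16\pi Ct^2.
$$
Since $1-\lambda\le1-\lambda^2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-VF}(i)]
By Lemma \ref{L-FIN} we may assume that $E$ is finite. After enlarging $n_0$
and $C$, the conclusion of Proposition \ref{P-RED} takes the form
$\|v\|_E\le\exp(C/\log^2n)\|v\|_S$. For $4\le N<n_0$ the theorem follows from
Proposition \ref{P-4}.

Let $N\ge n_0$ and $\#E>N$. Repeated use of Proposition \ref{P-RED} gives sets
$E=E_0\supset E_1\supset\dots\supset E_p$ whose cardinalities satisfy
$n_{j+1}\le n_j^{9/10}$ and $n_p\le N<n_{p-1}$. Then
$\log n_{p-1-i}\ge(10/9)^i\log N$, and therefore
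$$
\|v\|_E\le\exp\Big(\sum_{j<p}\frac{C}{\log^2n_j}\Big)\|v\|_{E_p}
\le\exp\Big(\frac{6C}{\log^2N}\Big)\|v\|_{E,N}.\qedhere
$$
\end{proof}

\section{Sharpness of the estimate.}

\subsection{The vector field.}

Fix a closed Riemann surface $\HH/\Gamma$ of genus two and a nonzero
holomorphic $1$-form on it. Let $f(z)dz$ be its lift to $\HH$, $z=x+iy$. Then
$f$ has zeros, and $y|f|$ is $\Gamma$-invariant, hence bounded. Since these
choices are made once and for all, constants depending on them are absolute.
Put
\begin{equation}\label{MU}
\mu(z)=|f(z)|/f(z),\qquad \mu(\bar z)=\overline{\mu(z)}\qquad(z\in\HH).
\end{equation}
Choose $V\in\Vc$ with $\db V=\mu$, and let $v=V|_{\Rh}$.

In this section a \emph{square} is one of the sets
$Q=[j\ell,(j+1)\ell]\times[\ell,2\ell]$, where $j\in\mathbb Z$ and
$\ell=\ell_Q\in2^{\mathbb Z}$. Its \emph{children} are the two squares of side
$\ell/2$ directly below it. Each square contains a hyperbolic disk of a fixed
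radius. The integral of $y|f|$ over such a disk with respect to hyperbolic area
is bounded below, because $\HH/\Gamma$ is compact. Hence
\begin{equation}\label{FQ}
\int_Q|f|\ge c\,\ell_Q.
\end{equation}

\begin{lemma}\label{L-ONE}
$\|v\|_{\Rh}=1$.
\end{lemma}

\begin{proof}
We use a F{\o}lner-type cutoff, as in \cite{Mc}. Clearly $\|v\|_{\Rh}\le1$.
Suppose that $V'\in\Vc$ extends $v$ and $\|\db V'\|_\infty=\lambda<1$. The
field $W=V-V'$ vanishes on $\Rh$, so \eqref{LOG} with $a=x$, $b=x+y$ gives
$|W|\le Cy$. Thus, in $\HH$, we have $|Wf|\le C$ and
$\re(f\,\db W)\ge(1-\lambda)|f|$.

For a positive integer $p$, take a smooth $\chi\ge0$ with compact support in
$(-1,2)\times(0,2)$ such that $\chi=1$ on $[0,1]\times[2^{-p},1]$ and
$\int|\nabla\chi|\le C$. A product of two one-dimensional cutoffs will do. By
\eqref{FQ},
$$
(1-\lambda)\,cp\le\re\int\chi f\,\db W=-\re\int Wf\,\db\chi\le C.
$$
This is false for large $p$.
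\end{proof}

\subsection{Holomorphic functions with few zeros.}

\begin{lemma}\label{L-LOC}
Let $O\subset\C$ be a domain, let $L\subset O$ be compact, and let $z_0\in L$.
Suppose that $\theta$ is holomorphic in $O$ and
$|\theta|-\re\theta\le\sigma^2$ there, where $\sigma\ge0$. Put
$u=|\theta(z_0)|^{1/2}$. Then on $L$
$$
|\theta-\theta(z_0)|\le C\sigma(\sigma+u),\qquad
\big||\theta|^{1/2}-u\big|\le C\sigma,
$$
where $C$ depends only on $O$ and $L$.
\end{lemma}

\begin{proof}
Choose a domain $O_1$ with $L\subset O_1\Subset O$. The harmonic function
$\re\theta+\sigma^2$ majorizes $|\theta|$. By Harnack's inequality,
$|\theta|\le C(\sigma+u)^2$ on $O_1$. Hence on $O_1$
$$
(\im\theta)^2=(|\theta|-\re\theta)(|\theta|+\re\theta)
\le C\sigma^2(\sigma+u)^2.
$$
Since $|\theta'|=|\nabla\im\theta|$, the interior gradient estimate for
harmonic functions and integration along paths in $O_1$ give the first
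inequality. The second follows from it, directly if $u\le\sigma$, and on
division by $u$ if $u>\sigma$.
\end{proof}

\begin{proposition}\label{P-LOW}
Let $N\ge4$, and let $\psi$ be an integrable holomorphic function in $\HH$ with
at most $N$ zeros. Then
$$
P:=\int_\HH\big(|\psi|-\re(\mu\psi)\big)\ge\frac{c}{\log^2N}\int_\HH|\psi|.
$$
\end{proposition}

\begin{proof}
Let $\theta=\psi/f$, so that $P=\int_\HH(|\theta|-\re\theta)|f|$.

\smallskip
\emph{Step 1: Reduction to one configuration.} Fix $z_0\in\HH$ with
$f(z_0)\ne0$. For each square $Q$ choose $\tau_Q\in\Gamma$ so that the
hyperbolic distance from $\tau_Qz_0$ to $Q$ is at most the diameter of
$\HH/\Gamma$. Let $B$ be a hyperbolic disk centered at $z_0$ which contains a
zero of $f$ and has none on its boundary. We take it so large that, for every
$Q$, the disk $\tau_QB$ contains $Q$ and the points $\tau_{Q'}z_0$ for both
children $Q'$ of $Q$.

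The compact set $L=\partial B\cup(B\cap\Gamma z_0)$ contains no zero of $f$.
Choose domains $O,O'$ with
$L\subset O\Subset O'\Subset\HH\setminus f^{-1}(0)$. The set $\tau_Q(B\cup O')$
lies within a bounded hyperbolic distance of $Q$, so these sets have bounded
overlap. On $\tau_QO'$ we have $y\approx\ell_Q$ and $|f|\approx1/\ell_Q$. Put
$$
u_Q=|\theta(\tau_Qz_0)|^{1/2},\qquad
\sigma_Q=\sup_{\tau_QO}\,(|\theta|-\re\theta)^{1/2}.
$$
The function $|\theta|-\re\theta$ is nonnegative and subharmonic on $\tau_QO'$.
So $\sigma_Q^2$ is at most $C$ times its integral over $\tau_QO'$ with respect
to hyperbolic area. It follows that
\begin{equation}\label{SIG}
\sum_Q\ell_Q\sigma_Q^2\le CP.
\end{equation}

\emph{Step 2: Local estimates.} Apply Lemma \ref{L-LOC} to
$\theta\circ\tau_Q$. First, it gives
\begin{equation}\label{CH}
|u_Q-u_{Q'}|\le C\sigma_Q\qquad\text{for each child }Q'\text{ of }Q.
\end{equation}
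Second, by the maximum principle in $\tau_QB$,
\begin{equation}\label{MASS}
\int_Q|\psi|\le\ell_Q^2\max_{\tau_Q\partial B}|f\theta|
\le C\ell_Q(u_Q^2+\sigma_Q^2).
\end{equation}
Third, call $Q$ \emph{exceptional} if $u_Q>C_2\sigma_Q$, where $C_2$ is a large
constant. For such $Q$ and $\theta_0=\theta(\tau_Qz_0)$, the lemma gives
$|\psi-\theta_0f|<|\theta_0f|$ on $\tau_Q\partial B$. By Rouch\'e's theorem,
$\psi$ has a zero in $\tau_QB$. Hence there are at most $C_3N$ exceptional
squares.

\smallskip
\emph{Step 3: Averaging over descendants.} Let $p$ be the least positive
integer with $2^p\ge2C_3N$, so that $p\le C\log N$. Let $\mathcal D_j(Q)$ be
the set of the $2^j$ descendants of $Q$ in generation $j$. At least $2^{p-1}$
squares $Q_p\in\mathcal D_p(Q)$ are not exceptional. For each of them, let
$Q=Q_0,Q_1,\dots,Q_p$ be the chain of successive children leading to it. Since
$u_{Q_p}\le C_2\sigma_{Q_p}$, inequality \eqref{CH} gives
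$$
u_Q^2\le C\Big(\sum_{j=0}^p\sigma_{Q_j}\Big)^2
\le Cp\sum_{j=0}^p\sigma_{Q_j}^2.
$$
A square $Q'\in\mathcal D_j(Q)$ lies on at most $2^{p-j}$ of these chains, and
$\ell_{Q'}=2^{-j}\ell_Q$. Averaging over the chains, we obtain
$$
\ell_Qu_Q^2\le Cp\sum_{j=0}^p\ \sum_{Q'\in\mathcal D_j(Q)}
\ell_{Q'}\sigma_{Q'}^2.
$$
For fixed $j$, each square belongs to exactly one set $\mathcal D_j(Q)$.
Summing over $Q$ and using \eqref{MASS} and \eqref{SIG}, we get
$\int_\HH|\psi|\le Cp^2P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-VF}(ii)]
Let $S\subset\Rh$ with $4\le\#S\le N$, and let $\psi\in\Qc(S)$ with
$\int|\psi|=1$. A quadratic differential on the sphere has four more poles than
zeros, so $\psi$ has at most $N$ zeros. Apply Proposition \ref{P-LOW} to
$\psi(z)$ and to $\overline{\psi(\bar z)}$, and add the results. By \eqref{MU},
$$
\re\int_\C\mu\psi\le1-c/\log^2N.
$$
It remains to use \eqref{DUAL} and Lemma \ref{L-ONE}.
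\end{proof}

\section{From vector fields to quasiconformal mappings.}

We need two classical results; see \cite{RS} and \cite{GL}. Let $S$ be finite
with $\#S\ge4$, and let $F$ be a quasiconformal self-map of $\Ch$ with Beltrami
coefficient $\nu$. By Teichm\"uller's theorem, the isotopy class of $F$
relative to $S$ contains a unique map of least dilatation. Its Beltrami
coefficient is $k|\phi|/\phi$ for some $0\le k<1$ and some nonzero
$\phi\in\Qc(S)$. The Reich--Strebel inequalities state that
$$
\frac1{K_S(F)}\le\inf_\psi\int
\frac{\big|1-\nu\psi/|\psi|\big|^2}{1-|\nu|^2}\,|\psi|,\qquad
K_S(F)\le\sup_\psi\int
\frac{\big|1+\nu\psi/|\psi|\big|^2}{1-|\nu|^2}\,|\psi|,
$$
where $\psi$ runs over the elements of $\Qc(S)$ with $\int|\psi|=1$.

Suppose that $\nu=k\,\db V$, where $V\in\Vc$ and $|\db V|=1$ almost everywhere.
Put $K=(1+k)/(1-k)$ and $\ve_S=1-\|V\|_S$. Expanding the squares and using
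\eqref{DUAL}, we obtain
\begin{align}
\frac1{K_S(F)}&\le\frac1K+\frac{\ve_S}2\Big(K-\frac1K\Big),\label{RS1}\\
K_S(F)&\le K-\frac{\ve_S}2\Big(K-\frac1K\Big).\label{RS2}
\end{align}
Both inequalities remain true for $\#S\le3$, where $K_S(F)=\ve_S=1$.

\begin{proof}[Proof of Theorem \ref{T-DIST}]
By the definition of $K_E(F)$, it suffices to treat finite $E$ with $K>1$.
Replace $F$ by the extremal map in its class relative to $E$. This changes none
of the numbers $K_S(F)$, $S\subset E$. Now $\nu=k\,\db V$ with
$\db V=|\phi|/\phi$ and $\phi\in\Qc(E)$, so $\|V\|_E=1$ by \eqref{DUAL}.
Theorem \ref{T-VF}(i) provides $S\subset E$ with $\#S\le N$ and
$\ve_S\le C/\log^2N$. Multiply \eqref{RS1} by $K\,K_S(F)\le K^2$. Since
$K-1/K\le2(K-1)$, we get
$$
K-K_S(F)\le\ve_S\,K^2(K-1).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-POL}]
Extend $h$ quasiconformally to $\HH$, and then by reflection to a map $F$ of
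$\Ch$. For finite $S\subset\Rh$ with $\#S\ge4$ we have
\begin{equation}\label{SYM}
K(h;S)=K_S(F).
\end{equation}
Indeed, two orientation-preserving homeomorphisms of a closed disk which agree
on a finite subset of its boundary are isotopic relative to that subset. So the
reflected extension of any competitor for $K(h;S)$ is a competitor for
$K_S(F)$. Conversely, by uniqueness, the extremal map for $K_S(F)$ commutes
with complex conjugation. It preserves $\Rh$ and the cyclic order of $S$, hence
also $\HH$. This proves \eqref{SYM}.

By compactness of normalized quasiconformal maps of bounded dilatation, $K(h)$
is the supremum of $K(h;S)$ over finite $S$. Thus $K(h)=K_{\Rh}(F)$, and part
(i) follows from Theorem \ref{T-DIST}.

To prove (ii), let $k=(K-1)/(K+1)$, and let $\mu$ and $V$ be as in Section 5.1.
Let $F$ be the quasiconformal map with Beltrami coefficient $k\mu$ which fixes
$0,1,\infty$. By \eqref{MU} it commutes with conjugation, so $h=F|_{\Rh}$ is
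quasisymmetric and $K(h)\le K$. By Lemmas \ref{L-ONE} and \ref{L-FIN}, $\ve_S$
is arbitrarily small for suitable finite $S\subset\Rh$. Hence \eqref{RS1} and
\eqref{SYM} give $K(h)=K$. If $\#S\le N$, then $\ve_S\ge c/\log^2N$, as shown
in Section 5.2. By \eqref{RS2} and \eqref{SYM},
$$
K_N(h)\le K-\frac{c\,(K-1)}{2\log^2N}.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton Univ. Press, 1982.

\bibitem{Ah} L. V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd
ed., Amer. Math. Soc., 2006.

\bibitem{AH} J. M. Anderson, A. Hinkkanen, Quadrilaterals and extremal
quasiconformal extensions, Comment. Math. Helv. 70 (1995), 455--474.

\bibitem{BP} A. F. Beardon, Ch. Pommerenke, The Poincar\'e metric of plane
domains, J. London Math. Soc. (2) 18 (1978), 475--483.

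\bibitem{BA} A. Beurling, L. V. Ahlfors, The boundary correspondence under
quasiconformal mappings, Acta Math. 96 (1956), 125--142.

\bibitem{EGL} C. J. Earle, F. P. Gardiner, N. Lakic, Vector fields for
holomorphic motions of closed sets, in: \emph{Lipa's Legacy}, Contemp. Math.
211, Amer. Math. Soc., 1997.

\bibitem{F} C. Fefferman, A sharp form of Whitney's extension theorem, Ann. of
Math. (2) 161 (2005), 509--577.

\bibitem{FK} C. Fefferman, B. Klartag, An example related to Whitney extension
with almost minimal $C^m$ norm, Rev. Mat. Iberoam. 25 (2009), 423--446.

\bibitem{GL} F. P. Gardiner, N. Lakic, \emph{Quasiconformal Teichm\"uller
Theory}, Amer. Math. Soc., 2000.

\bibitem{HP} S. Har-Peled, A simple proof of the existence of a planar
separator, preprint, 2011.

\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the
$\db$ operator, Acta Math. 113 (1965), 89--152.

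\bibitem{Ib} Z. Ibragimov, Hyperbolizing metric spaces, Proc. Amer. Math. Soc.
139 (2011), 4401--4407.

\bibitem{Kr} S. L. Krushkal, A remark on polygonal quasiconformal maps,
Georgian Math. J. 8 (2001), 815--822.

\bibitem{LT} R. J. Lipton, R. E. Tarjan, A separator theorem for planar graphs,
SIAM J. Appl. Math. 36 (1979), 177--189.

\bibitem{Mc} C. McMullen, Amenability, Poincar\'e series and quasiconformal
maps, Invent. Math. 97 (1989), 95--127.

\bibitem{MTTV} G. L. Miller, S.-H. Teng, W. Thurston, S. A. Vavasis, Separators
for sphere-packings and nearest neighbor graphs, J. ACM 44 (1997), 1--29.

\bibitem{RS} E. Reich, K. Strebel, Extremal quasiconformal mappings with given
boundary values, in: \emph{Contributions to Analysis}, Academic Press, 1974,
375--391.

\bibitem{Sh87} P. Shvartsman, On the traces of functions of the Zygmund class,
Siberian Math. J. 28 (1987), 853--863.

\bibitem{Sh24} P. Shvartsman, Sharp Finiteness Principles for the boundary
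values of $C^2$-functions, arXiv:2406.04431.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{Str} K. Strebel, On the dilatation of extremal quasiconformal mappings
of polygons, Comment. Math. Helv. 74 (1999), 143--149.

\bibitem{ST} D. P. Sullivan, W. P. Thurston, Extending holomorphic motions,
Acta Math. 157 (1986), 243--257.

\end{thebibliography}
\end{document}
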